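\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\calX}{{\cal X}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calR}{{\cal R}}
\newcommand{\bE}{\mbox{\boldmath $E$}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\uR}{\underline{R}_{ZD}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A Short Proof of the Zero-Delay Source Coding Theorem\\
with Decoder Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit zero-delay, variable-rate lossy coding of a memoryless source with
side information at the decoder. Kaspi and Merhav proved that time-sharing two
scalar codes is optimal, even if the decoder sees the side information in
advance. We give a shorter proof, whose converse is a single identity: the rate
and distortion of any zero-delay code are an average of the rates and
distortions of scalar codes. No conditional code-length functional, genie-aided
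system or chain of inequalities is needed. The same identity yields their
results on scalar encoders, scalar decoders and the multiterminal problem. It
also identifies exactly which patterns of lookahead and memory leave scalar
codes optimal for every source.
\end{abstract}

\section{Introduction}
A zero-delay system has to describe and reproduce each source symbol before it
handles the next. It may still remember everything it has seen, and a basic
question is whether this memory is of any use when the source itself has none.
This work deals with that question when the codewords have variable lengths and
the decoder has side information (SI).

Without SI, Neuhoff and Gilbert \cite{NG} showed that an optimal causal code
for a memoryless source time-shares at most two scalar quantizers. Weissman and
Merhav \cite{WM} extended this to several settings with SI. Fixed-rate systems
with memory were studied by Witsenhausen \cite{W79} and by Gaarder and Slepian
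\cite{GS}. When the SI is known only to the decoder, it can also help in
parsing the bit-stream. The appropriate codes are the restricted inputs
protocols of Alon and Orlitsky \cite{AO}, which are variable-length
counterparts of Witsenhausen's zero-error codes \cite{W76}. Kaspi and Merhav
\cite{KM,KMisit} combined these two lines of work. Their main result is that
the zero-delay rate-distortion function is the lower convex envelope of the
scalar one, with or without SI lookahead.

The converse in \cite{KM} is the closest work to ours, and it is the simplest
earlier proof that we know. It begins by replacing the length of each codeword
by an optimal conditional length. This quantity is not linear in the underlying
distribution, and the rest of the proof is spent on removing it. Conditional
protocols are defined, a genie is added, and conditioning is shown to reduce
the optimal length. A chain of about a dozen steps, two of them Jensen's
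inequality, then leads to the envelope. The chain is derived anew for scalar
decoders, for scalar encoders and for two users.

The main contribution of this paper is a proof that avoids this machinery. We
work with the transmitted bits, whose expected number is linear in the
distribution, and we optimize only at the end. When all source and SI symbols
but the current ones are held fixed, the given system already \emph{is} a valid
scalar code, so the converse is the law of total expectation. Holding the other
symbols fixed is not our idea. It is a step in the chains of \cite{KM}, it
underlies \cite{NG,WM}, and it is akin to Blackwell's principle that irrelevant
information can be discarded \cite{B}. Our point is that this step suffices
once it is applied to the codewords themselves. As a by-product, we find that
the three single-user converses of \cite{KM} rest on one combinatorial
condition, which we show to be necessary as well.

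Section~\ref{Sec:Pre} collects the definitions. Section~\ref{Sec:Single} treats
the single-user problems and contains the main proof. The multiterminal problem
is the subject of Section~\ref{Sec:Multi}, and Section~\ref{Sec:Con} concludes.
Theorem numbers from \cite{KM}, and all comparisons with it, refer to its arXiv
version.

\section{Preliminaries}\label{Sec:Pre}
The pairs $(X_t,Y_t)$, $t=1,2,\ldots$, are independent copies of a pair $(X,Y)$
with distribution $P$. The source, SI and reproduction alphabets are finite,
and $d(x,\hat{x})\ge0$ is a finite distortion measure. We write $X^t$ for
$(X_1,\ldots,X_t)$ and $|w|$ for the length of a binary string $w$, which may
be empty. A value is \emph{possible} if it has positive probability, and
letters that are not possible are deleted from the alphabets of $X$ and $Y$. A
set of strings is \emph{prefix-free} if no member is a proper prefix of another.

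Let $Z$ be a function of $X$. A \emph{restricted inputs} (RI) protocol for $Z$
is a map $\phi$ from the values of $Z$ to binary strings with the following
property \cite{AO}: if $z\ne z'$ are both possible given the same $y$, then
$\phi(z)$ is neither equal to $\phi(z')$ nor a prefix of it. The minimum of
$\bE|\phi(Z)|$ over RI protocols is denoted by $L_Y(Z)$. For constant $Y$ it is
the Huffman length $L(Z)$. If $Z$ is itself a binary string, and its possible
values given each $y$ form a prefix-free set, then the identity map is an RI
protocol, and so
\begin{align}
  \bE|Z|\ \ge\ L_Y(Z). \label{eq:id}
\end{align}

A \emph{scalar pair} consists of a function $f$ of $x$ and a reproduction
function $h$ of $(f(x),y)$. Its \emph{operating point} is
\begin{align}
  \pi(f,h)=\Big(L_Y(f(X)),\ \bE\, d\big(X,h(f(X),Y)\big)\Big).
\end{align}
Relabeling the values of $f$ changes nothing, so there are finitely many
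operating points. Let $R_{ZD}(D)$ be the smallest rate of an operating point
with distortion at most $D$, where $\min\emptyset=\infty$, and let $\uR$ be the
lower convex envelope of $R_{ZD}$.

Let $\Pi$ be the polygon spanned by the operating points, and let
$\calK=\Pi+[0,\infty)^2$. The set $\calK$ is closed and convex, and raising a
coordinate of one of its points keeps that point in $\calK$. The set
$\{R\ge R_{ZD}(D)\}$ is the union of the quadrants $\pi(f,h)+[0,\infty)^2$, so
its convex hull is $\calK$. In other words,
\begin{align}
  \calK=\{(R,D):\ R\ge\uR(D)\}. \label{eq:K}
\end{align}

\section{Single-User Zero-Delay Problems}\label{Sec:Single}
In a code of horizon $n$, the encoder sends at time $t$ a binary string $W_t$,
which is a function of $X^t$. The decoder outputs $\hX_t$, which is a function
of $(W^t,Y^n)$. The code has to be instantaneous, in the sense that the decoder
can tell where $W_t$ ends without reading further:
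\begin{itemize}
\item[(I)] Given any possible value of $(W^{t-1},Y^n)$, the possible values of
$W_t$ form a prefix-free set.
\end{itemize}
The code has \emph{no lookahead} if $Y^n$ can be replaced by $Y^t$, both in the
reproduction and in (I). Its rate and distortion are
\begin{align}
  (R_n,D_n)=\frac1n\sum_{t=1}^n\bE\Big(|W_t|,\ d(X_t,\hX_t)\Big).
\end{align}

This is the model of \cite{KM}, with the transmitted strings taken as the
messages. There, a message is described by an RI protocol that may depend on
the earlier messages, and it is recovered without error. The strings and the SI
thus determine the messages. Hence the strings satisfy (I), and $\hX_t$ is a
function of $(W^t,Y^n)$.

\subsection{Main Results}
Let $\calR^{y}_{ZD}(D)$ be the infimum of $\limsup_n R_n$ over all sequences of
codes with $\limsup_n D_n\le D$. Let $\calR_{ZD}(D)$ be the same infimum when
the codes are the first $n$ stages of a single system with no lookahead.
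Clearly, $\calR^y_{ZD}(D)\le\calR_{ZD}(D)$. The following is the main result of
\cite{KM} (Theorems 1 and 2 there).

\begin{theorem}\label{Thm:Main}
For every $D$,
\begin{align}
  \calR_{ZD}(D)=\calR^{y}_{ZD}(D)=\uR(D).
\end{align}
When finite, this rate is attained by time-sharing at most two scalar pairs.
Moreover, every code of every horizon satisfies $R_n\ge\uR(D_n)$.
\end{theorem}

The proof is given in Subsection~\ref{Sec:Proof1}.

\medskip\noindent\textit{Remarks:}

\noindent\textbf{1.} Suppose that the encoder also observes a process $S_t$
causally, with $(S_t,X_t,Y_t)$ i.i.d. Apply Theorem~\ref{Thm:Main} to the
source letter $(X,S)$, with a distortion measure that ignores $S$. The optimal
rate is then the lower convex envelope of $\min L_Y(f(X,S))$, the minimum being
over scalar pairs with distortion at most $D$. This is the corollary in
\cite{KM}, where the envelope is omitted from the display.

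\noindent\textbf{2.} The proof applies verbatim if the encoder is also given
$Y^{t-1}$ and the decoder is also given $X^{t-1}$. Thus it also recovers the
observation of \cite{KM} that feedback and feed-forward do not help.

\medskip
We next let the two sides see more, or less, than the past. An
\emph{information pattern} specifies, for each $t\le n$, two subsets $A_t$ and
$B_t$ of $\{1,\ldots,n\}$, both containing $t$. In a code with this pattern,
$W_t$ is a function of $(X_s)_{s\in A_t}$, and $\hX_t$ is a function of
$(W_s)_{s\in B_t}$ and $Y^n$. Condition (I) is imposed with
$(W_s)_{s\in B_t\setminus\{t\}}$ in place of $W^{t-1}$. A \emph{detour} is a
pair of times $s\ne t$ with $t\in A_s$ and $s\in B_t$. It is a route from $X_t$
to $\hX_t$ through a codeword other than $W_t$.

\begin{theorem}\label{Thm:Pattern}
Fix an information pattern. The bound $R_n\ge\uR(D_n)$ holds for all sources,
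distortion measures and codes with this pattern if and only if the pattern has
no detour.
\end{theorem}

The proof is given in Subsection~\ref{Sec:Proof2}. Three patterns without a
detour are:
\begin{center}
\begin{tabular}{lcc}
 & $A_t$ & $B_t$\\ \hline
zero delay & $\{1,\ldots,t\}$ & $\{1,\ldots,t\}$\\
scalar decoder & $\{1,\ldots,n\}$ & $\{t\}$\\
scalar encoder & $\{t\}$ & $\{1,\ldots,n\}$
\end{tabular}
\end{center}
Time-sharing of scalar pairs is allowed under every pattern. Since $\calK$ is
closed, the optimal rate in the last two rows is therefore also $\uR(D)$, which
is Theorem 3 of \cite{KM}. Here, as in the converse given there, a scalar
decoder does not use other codewords even for parsing. The necessity part of
Theorem~\ref{Thm:Pattern} is in the spirit of \cite{AW}, where encoder
lookahead is shown to help over certain noisy channels.

\subsection{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof1}
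\subsubsection{Converse part}
Take any code of horizon $n$. Let $Q_t$ be the list of all pairs $(X_s,Y_s)$
with $s\le n$ and $s\ne t$. Fix $t$ and a possible value $q$ of $Q_t$. Given
$Q_t=q$, the pair $(X_t,Y_t)$ still has distribution $P$, while $W^{t-1}$ and
$(Y_s)_{s\ne t}$ are constants. Hence, on this event,
\[
  W_t=f_{t,q}(X_t),\qquad \hX_t=h_{t,q}(W_t,Y_t)
\]
for some scalar pair $(f_{t,q},h_{t,q})$. By the law of total expectation,
\begin{align}
  (R_n,D_n)=\sum_{t,q}\frac{\Pr(Q_t=q)}{n}
  \Big(\bE|f_{t,q}(X)|,\ \bE\, d\big(X,h_{t,q}(f_{t,q}(X),Y)\big)\Big).
  \label{eq:avg}
\end{align}
For each $y$, the strings $f_{t,q}(x)$ with $P(x,y)>0$ are possible values of
$W_t$ given one and the same value of $(W^{t-1},Y^n)$, namely the one
determined by $q$ and $Y_t=y$. By (I) they form a prefix-free set, so
\eqref{eq:id} gives $\bE|f_{t,q}(X)|\ge L_Y(f_{t,q}(X))$. Every point being
averaged in \eqref{eq:avg} therefore lies in $\calK$, and so does the average
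$(R_n,D_n)$.

If $\limsup R_n\le R$ and $\limsup D_n\le D$, it follows that
$(R+\epsilon,D+\epsilon)\in\calK$ for every $\epsilon>0$. Since $\calK$ is
closed, $(R,D)\in\calK$. By \eqref{eq:K}, $\calR^y_{ZD}(D)\ge\uR(D)$.

\subsubsection{Direct part}
This is the usual time-sharing argument. Let $R=\uR(D)<\infty$. By
\eqref{eq:K}, some point of $\Pi$ is at most $(R,D)$ in both coordinates. Lower
its rate until it reaches the boundary of the polygon. It is then of the form
$\theta\pi(f_1,h_1)+(1-\theta)\pi(f_2,h_2)$ with $0\le\theta\le1$.

Use the first pair at the times $t$ with
$\lfloor t\theta\rfloor>\lfloor(t-1)\theta\rfloor$, and the second pair at all
other times. When pair $i$ is in use, send $f_i(X_t)$ by an optimal RI
protocol. From $Y_t$ alone, the decoder parses the codeword, recovers
$f_i(X_t)$ and applies $h_i$. This is a single system with no lookahead. It
uses the first pair $\lfloor n\theta\rfloor$ times in the first $n$ stages, so
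$(R_n,D_n)$ converges to the chosen point. Hence $\calR_{ZD}(D)\le\uR(D)$. \qed

\subsection{Proof of Theorem \ref{Thm:Pattern}}\label{Sec:Proof2}
Suppose that there is no detour. Then no $W_s$ with $s\in B_t\setminus\{t\}$
depends on $X_t$, so all these codewords are constant given $Q_t=q$. The
argument for \eqref{eq:avg} applies with them in place of $W^{t-1}$, and gives
$(R_n,D_n)\in\calK$.

Now suppose that $t\in A_s$ and $s\in B_t$ for some $s\ne t$. Let $X$ be
uniform on three letters, let $Y$ be constant, and let $d$ be the Hamming
distortion. Zero distortion can be obtained only by mixing lossless scalar
pairs, so $\uR(0)=L(X)=5/3$. Let $W_s$ describe the pair $(X_s,X_t)$ by a
prefix code with seven words of length 3 and two of length 4. Let $W_t$ be
empty, and use a Huffman code at all other times. Both $X_s$ and $X_t$ are read
from $W_s$, so $D_n=0$. However,
\[
  nR_n=\frac53(n-2)+\frac{29}{9}=\frac53\,n-\frac19<n\uR(0). \qquad\qed
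\]

\section{Multiterminal Problem}\label{Sec:Multi}
\subsection{Formal Definition and Main Result}
Now $X_t$ and $Y_t$ are observed by separate encoders. These send binary
strings $W_t$ and $Z_t$, which are functions of $X^t$ and $Y^t$, respectively.
The decoder forms $(\hX_t,\hY_t)$ from $(W^t,Z^t)$, and the distortion measures
are $d_x$ and $d_y$. As in \cite{KM}, a code has one of two decoding orders. In
the order $YX$, the string $Z_t$ is parsed first:
\begin{itemize}
\item[(M)] The possible values of $Z_t$ given $(W^{t-1},Z^{t-1})$ form a
prefix-free set, and so do those of $W_t$ given $(W^{t-1},Z^t)$.
\end{itemize}
The order $XY$ is defined symmetrically. The performance of a code is
\begin{align}
  \frac1n\sum_{t=1}^n
  \bE\Big(|W_t|,\ |Z_t|,\ d_x(X_t,\hX_t),\ d_y(Y_t,\hY_t)\Big). \label{eq:perf}
\end{align}
A quadruple $(R_x,R_y,D_x,D_y)$ is achievable if, for every $\epsilon>0$, some
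code exceeds it by at most $\epsilon$ in each coordinate.

For functions $U=u(X)$ and $V=v(Y)$, and reproduction functions $g_x,g_y$,
consider the operating point
\begin{align}
  \Big(L_V(U),\ L(V),\ \bE\, d_x(X,g_x(U,V)),\ \bE\, d_y(Y,g_y(U,V))\Big).
  \label{eq:mpt}
\end{align}
There are finitely many such points. Let $\calK_{YX}$ be their convex hull plus
$[0,\infty)^4$, which is a closed convex set. Define $\calK_{XY}$ in the same
way, with the rates $L(U)$ and $L_U(V)$.

\begin{theorem}\label{Thm:Multi}
The set of achievable quadruples is $\calK_{YX}\cup\calK_{XY}$.
\end{theorem}

This is Theorem 5 of \cite{KM}. Indeed, by Carath\'eodory's theorem, a point in
the convex hull of a subset of $\mathbb{R}^4$ is a convex combination of at
most five of its points. The five weights are the distribution of the
time-sharing variable used there.

\subsection{Converse}
By symmetry, take a code with the order $YX$, and define $Q_t$ as before. Given
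$Q_t=q$, the strings $W^{t-1}$ and $Z^{t-1}$ are constants and $(X_t,Y_t)$ has
distribution $P$. Thus $W_t=u(X_t)$ and $Z_t=v(Y_t)$ for some $u$ and $v$, and
the reproductions are functions of these two strings. By (M), the possible
values of $V=v(Y)$ form a prefix-free set, and so do those of $U=u(X)$ given
each value of $V$. By \eqref{eq:id}, $\bE|V|\ge L(V)$ and $\bE|U|\ge L_V(U)$.

Hence the $t$-th term of \eqref{eq:perf}, conditioned on $Q_t=q$, lies in
$\calK_{YX}$. Averaging over $q$ and $t$ shows that \eqref{eq:perf} lies there
too. Letting $\epsilon\to0$ completes the converse, because
$\calK_{YX}\cup\calK_{XY}$ is closed.

\subsection{Direct}
The point \eqref{eq:mpt} is attained in one stage by sending $V$ with a Huffman
code and $U$ with an optimal RI protocol for the SI $V$. A convex combination
of such points with weights $\theta_i$ is approached by using the $i$-th system
in $n\theta_i+O(1)$ of the $n$ stages. The other order is treated
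symmetrically. \qed

\section{Conclusions}\label{Sec:Con}
We derived the zero-delay theorems of Kaspi and Merhav from the fact that a
zero-delay code for a memoryless source is an average of scalar codes. Apart
from memorylessness, the argument needs two things: the costs must add up over
time, and $X_t$ must be able to reach $\hX_t$ only through $W_t$.
Theorem~\ref{Thm:Pattern} shows that the second requirement cannot be relaxed.
Because of the first, we have not treated the causal setting of \cite{NG,WM}
and of Theorem 4 in \cite{KM}. There the messages are compressed in blocks, and
the chain rule for entropy is needed to split the rate into stages.

\end{document}
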